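\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemm}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[Theo]{Definition}
\newtheorem{Rema}[Theo]{Remark}
\newtheorem{Exam}[Theo]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\fm}{\mathfrak m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\Nm}{\mathrm N}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Suslin's Hurewicz conjecture fails for regular local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
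\maketitle

\begin{abstract}
We disprove the extension to local rings, proposed by Asok, Fasel and Williams, of Suslin's conjecture that the Hurewicz map from Quillen's $K_n$ to Milnor's $K_n^M$ has image $(n-1)!\,K_n^M$. Firstly, the statement fails for Artinian rings in every degree $n\geq 3$. Secondly, it fails in every degree $n\geq 5$ for regular local rings of mixed characteristic $(0,2)$, even for complete ones. In particular, the known theorem in degree $5$ does not extend from smooth local algebras to regular local rings. The regular examples come from a $K_2$-class on the Hilbert scheme of two points on a torus.
\end{abstract}

This paper decides whether Suslin's conjecture on the Hurewicz map holds for local rings. Let $A$ be a commutative local ring with infinite residue field. The homology stability theorem of Suslin, Nesterenko--Suslin and Guin \cite{Suslin,NS,Guin} yields the \emph{Suslin--Hurewicz map}
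$$h_n: K_n(A)\to H_n(\GL(A))\cong H_n(\GL_n(A))\to K_n^M(A).$$
Its composition with $K_n^M(A)\to K_n(A)$ is multiplication by $\pm(n-1)!$. For infinite fields, Suslin \cite[\S4]{Suslin} conjectured that
\begin{equation}\label{eqn_conj}\tag{*}
h_n(K_n(A))=(n-1)!\,K_n^M(A).
\end{equation}
This is clear for $n\leq 2$. For $n=3$ it was proven by Merkurjev--Suslin \cite{MS} and by Rost. In characteristic different from $2$ and $3$, the case $n=5$ is due to Asok, Fasel and Williams \cite{AFW} and the case $n=4$ to R\"ondigs \cite{Roendigs}. See \cite[Remark 3.3.14]{LiuYang} for a recent account. In the introduction to \cite{AFW} it is proposed that \eqref{eqn_conj} should hold for all local rings with infinite residue field. As evidence, the case $n=5$ is established there for essentially smooth local algebras over an infinite field of characteristic different from $2$ and $3$.

We first show that the general statement is false for every $n\geq 3$ (Theorem \ref{theo_singular}). In fact, for every prime $p$ there are local rings of characteristic $p$, Artinian ones as well as reduced ones, such that
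$$h_n(K_n(A))\not\subset p\,K_n^M(A).$$
The classes responsible for this are Loday's symbols \cite{Loday}, and the proof is short.

Loday's symbols require zero divisors, so one might hope to save \eqref{eqn_conj} by assuming that $A$ is regular. Our main result is that this does not help: for every $n\geq 5$ there is a \emph{regular} local ring $A$, essentially of finite type over $\Z$ and with infinite residue field of characteristic $2$, such that
$$h_n(K_n(A))\not\subset (n-1)!\,K_n^M(A).$$
The same is true for the completion of $A$ (Theorem \ref{theo_regular}).

Both results rest on the fact, which goes back to Suslin, that the $n$-th Chern class on $K_n(A)$ factors over $h_n$. Therefore \eqref{eqn_conj} would force a divisibility of Chern classes over every $A$-algebra, local or not. We construct a smooth affine scheme over $\Z$ with a $K_2$-class $w$ whose third Chern class is not divisible by $2$, even modulo torsion. Since $K_2$-classes lift along radical ideals, $w$ extends to the complement of a hypersurface in affine space, and hence defines a class over the generic fiber of a suitably ramified regular local ring. Its product with a cyclotomic class in $K_3$ extends over the special fiber. The Chern class of this product vanishes generically, but it is detected by the Beilinson--Lichtenbaum theorem and a residue computation in characteristic $2$.

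Our results make no claim about Suslin's original conjecture for fields. For regular local rings, they leave open the degrees $3$ and $4$ and the case of odd residue characteristic.

\section{Comparison of the Hurewicz map and the Chern class}\label{sect_comparison}

After recalling the properties of higher Chern classes that we need, we relate them to $h_n$. All rings are commutative, and group homology has integral coefficients. Signs play no role in this paper and are not specified.

\subsection{Reminders on Chern classes}\label{sect_chern}

We use two cohomology theories, given by the following complexes $C(R,i)$:
\begin{enumerate}[(a)]
\item \emph{Motivic cohomology}: $R$ is a filtered colimit of smooth $\Q$-algebras and $C(R,i)=\mathrm R\Gamma(R,\Z(i))$, defined as the corresponding colimit. A unit $a$ has a class $(a)\in H^1(R,\Z(1))$.
\item \emph{Hodge cohomology}: $R$ is any ring, $C(R,i)=\Omega^i_{R/\Z}[-i]$, and $(a)=\dlog a$.
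\end{enumerate}
For the following facts see \cite{Gillet}, \cite[V.11]{Weibel} and, in case (a), also \cite{Pushin,Riou}. By pulling back the universal classes, a representation $\rho:\Gamma\to\GL_N(R)$ acquires Chern classes $c_i(\rho)\in H^{2i}(\Gamma,C(R,i))$. They are natural in $\Gamma$ and $R$, satisfy the Whitney formula for exact sequences, and vanish for $i>N$. For $N=1$, the class $c_1(\rho)$ is given by $g\mapsto(\rho(g))$. These classes define cohomology classes on $\BGL(R)^+$, and the total Chern class takes sums of maps to $\BGL(R)^+$ to products. Evaluation on Hurewicz images gives homomorphisms
$$c_i:K_j(R)\to H^{2i-j}(C(R,i)),\qquad j\geq 1.$$
For $x$ and $y$ of positive degree, there is the product formula
\begin{equation}\label{eqn_product}
c_n(xy)=-\sum_{i+j=n,\ i,j\geq 1}\frac{(n-1)!}{(i-1)!\,(j-1)!}\,c_i(x)\,c_j(y).
\end{equation}
The motivic Chern classes are also defined for non-affine smooth varieties. With rational coefficients, the Chern character is multiplicative, and $c_i=\pm(i-1)!\ch_i$ on $K_j$ for $j\geq1$.

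\subsection{Comparison}

Let $A$ be a local ring with infinite residue field. By \cite[Theorem 3.25]{NS}, the map $H_n(\GL_n(A))\to H_n(\GL(A))$ is bijective, and there is an isomorphism
\begin{equation}\label{eqn_NS}
K_n^M(A)\stackrel{\cong}{\longrightarrow}\operatorname{coker}\big(H_n(\GL_{n-1}(A))\to H_n(\GL_n(A))\big).
\end{equation}
It sends $\{a_1,\dots,a_n\}$ to the image of the fundamental class of $\Z^n$ under the representation $(k_i)\mapsto\operatorname{diag}(a_i^{k_i})$. The last map in the definition of $h_n$ is induced by the inverse of \eqref{eqn_NS}. The following lemma is essentially contained in \cite[\S4]{Suslin}. We give the proof since it matters that $R$ need not be local.

\begin{Lemm}\label{lemm_comparison}
Let $A\to R$ be a ring homomorphism, with $R$ as in (a) or (b). There is a homomorphism $\varphi:K_n^M(A)\to H^n(C(R,n))$ such that
$$\varphi\{a_1,\dots,a_n\}=\pm(a_1)\cdots(a_n),\qquad \varphi(h_n(x))=c_n(x_R)\quad\text{for all }x\in K_n(A).$$
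\end{Lemm}

\begin{proof}
Evaluating the $n$-th Chern class of $\GL_n(A)\to\GL_n(R)$ gives a homomorphism $H_n(\GL_n(A))\to H^n(C(R,n))$. It kills the image of $H_n(\GL_{n-1}(A))$, since $c_n$ vanishes in rank $n-1$. Via \eqref{eqn_NS}, it therefore induces a map $\varphi$. The first formula is the Whitney formula for a sum of $n$ characters. The second holds because Chern classes are compatible with stabilization.
\end{proof}

\section{Singular local rings}\label{sect_singular}

In this section we apply Lemma \ref{lemm_comparison} to Hodge cohomology. The class $x$ below, and the idea of detecting it by a trace, are due to Loday \cite{Loday}.

\begin{Theo}\label{theo_singular}
Let $n\geq3$ and let $(A,\fm)$ be a local ring with infinite residue field $k$ of characteristic $p>0$. Suppose that there are elements $v_i\in\fm$, indexed by $i\in\Z/n$, which are linearly independent in $\fm/(\fm^2+pA)$ and satisfy $v_iv_{i+1}=0$ for all $i$. Then $h_n(K_n(A))\not\subset pK_n^M(A)$. In particular, \eqref{eqn_conj} fails if $n>p$.
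\end{Theo}

\begin{proof}
We work over the universal ring $R=\Z[v_i]/(v_iv_{i+1})$. The elementary matrices $1+v_iE_{i,i+1}\in\GL_n(R)$ commute, so they define a representation $\rho$ of $\Z^n$. For $J\subset\Z/n$, let $\rho_J$ be the composition of $\rho$ with the projection of $\Z^n$ onto the coordinates in $J$. We regard the $\rho_J$ as pointed maps $(S^1)^n\to\BGL(R)^+$. By the stable splitting of the torus, $\sum_J(-1)^{n-|J|}\rho_J$ factors over the collapse map $(S^1)^n\to S^n$. This defines $x\in K_n(R)$.

If $J$ is a proper subset, then $\rho_J$ is unitriangular after a cyclic renumbering of the basis, so its total Chern class is $1$. Thus $c_n(x)\in\Omega^n_R$ is the value of $c_n(\rho)$ on the fundamental class. We claim that its image under the augmentation $v_i\mapsto0$ is a generator of
$$\Omega^n_R\otimes_R\Z=\Z\cdot dv_1\wedge\dots\wedge dv_n.$$
This group is torsion-free, so we may compute with rational coefficients. Then the $j$-th Newton polynomial in the Chern classes is $\pm\tr(\alpha^j)$, where $\alpha$ is the Atiyah class, represented by the cocycle $g\mapsto dg\cdot g^{-1}$ \cite[V.5]{Illusie}. After applying the augmentation, $\Z^n$ acts trivially on the coefficients and
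$$\alpha=\sum_i(\epsilon_i\otimes dv_i)\,E_{i,i+1},$$
where the $\epsilon_i$ are the standard basis of $H^1(\Z^n,\Z)$. The entries $\epsilon_i\otimes dv_i$ commute with each other. Hence $\tr(\alpha^j)=0$ for $0<j<n$ and $\tr(\alpha^n)=n\prod_i(\epsilon_i\otimes dv_i)$. Newton's identities give $c_n(\rho)=\pm\prod_i(\epsilon_i\otimes dv_i)$, as claimed.

The map $\fm/(\fm^2+pA)\to\Omega^1_A\otimes_Ak$ is injective, since $k$ is separable over $\F_p$. Therefore $c_n(x_A)$ has non-zero image in $\Omega^n_A\otimes_Ak$. This group is killed by $p$, so $h_n(x_A)$ is not divisible by $p$, by Lemma \ref{lemm_comparison}.
\end{proof}

\begin{Exam}
The theorem applies to $k[v_1,\dots,v_n]/(v_1,\dots,v_n)^2$ and to the local ring at the origin of the union of the coordinate axes in $\mathbb A^n_k$. Taking $p=2$, we get counterexamples to \eqref{eqn_conj} for all $n\geq3$.
\end{Exam}

\section{Regular local rings}\label{sect_regular}

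This section is devoted to the following theorem.

\begin{Theo}\label{theo_regular}
Let $n\geq5$. There are a regular local ring $A$ of characteristic zero, essentially of finite type over $\Z$ and with infinite residue field of characteristic $2$, and a class $x\in K_n(A)$ such that $h_n(x)$ is not divisible by $(n-1)!$ in $K_n^M(A)$. It does not become divisible by $(n-1)!$ over the henselization $A^h$ or over the completion $\widehat A$.
\end{Theo}

After some reminders, we construct a class $w$ in $K_2$ in Section \ref{sect_hilb} and a class $\xi$ in $K_3$ in Section \ref{sect_cyclotomic}. The ring $A$ and the class $x$ are defined in Section \ref{sect_ring}, and the theorem is proven in Section \ref{sect_proof}.

\subsection{Reminders on Gersten complexes}\label{sect_gersten}

Let $W$ be a smooth scheme over a field and let $\cK_j$ be the Zariski sheaf of unramified Milnor $K$-groups. The groups $H^*(W,\cK_j)$ are computed by the Gersten complex
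$$\bigoplus_{z\in W^{(0)}}K_j^M(k(z))\to\bigoplus_{z\in W^{(1)}}K_{j-1}^M(k(z))\to\cdots.$$
They are invariant under pullback to affine bundles, and a finite flat map $f$ of degree $d$ satisfies $f_*f^*=d$ \cite{Rost}. If $Z\subset W$ is a smooth divisor and $y$ is a symbol of $j-1$ units on $Z$, we write $[Z,y]\in H^1(W,\cK_j)$ for the class of the corresponding cocycle.

The complex $\Z(j)$ has no cohomology sheaves above degree $j$, and its $j$-th cohomology sheaf is $\cK_j$ \cite{MVW}. This gives a map
\begin{equation}\label{eqn_edge}
H^{j+1}(W,\Z(j))\to H^1(W,\cK_j),
\end{equation}
compatible with pullback and with multiplication by units.

The Gersten complex is also defined for excellent schemes \cite{Kato}, \cite[\S49]{EKM}. Hence, if $W$ is smooth over an excellent discrete valuation ring with fraction field $F$ and residue field $k$, there is a boundary map
$$\partial:H^1(W_F,\cK_j)\to H^1(W_k,\cK_{j-1}).$$
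Let $Z\subset W$ be a divisor which is smooth over the base, let $y$ be a symbol of units on $Z$, and let $\lambda\in K^M_*(F)$. By the definition of the differential,
\begin{equation}\label{eqn_residue}
\partial[Z_F,\lambda\cdot y]=\pm[Z_k,\partial(\lambda)\cdot y].
\end{equation}

Finally, we use two facts about a field $F$ of characteristic $2$. The group $K_j^M(F)$ has no $2$-torsion \cite{Izhboldin}, and $\dlog:K_j^M(F)/2\to\Omega^j_F$ is injective \cite[Theorem 2.1]{BlochKato}. By the latter, $K_j^M(F)/2\to K_j^M(F')/2$ is injective for a finite separable extension $F'/F$.

\subsection{A class on the Hilbert scheme}\label{sect_hilb}

Let $T=\Spec\Z[a^{\pm1},b^{\pm1}]$. Let $X$ be the Hilbert scheme of length two subschemes of $T$, which is quasi-projective over $\Z$, and let $f:B\to X$ be the universal family. We write $\Nm$ for the norm along $f$ and $\sigma$ for the canonical involution of this double cover. Put $a'=\sigma^*a$ and $b'=\sigma^*b$.

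The line bundle $M=f_*\cO_B/\cO_X$ is generated by $a$ and $b$. Over the open subset $X_a$ where $a$ generates it, the universal family has equations
$$a^2-s_1a+s_2=0,\qquad b=u+va.$$
The functions $(s_1,s_2,u,v)$ identify $X_a$ with an open subscheme of $\mathbb A^4_\Z$, and $(a,a',u,v)$ do the same for $f^{-1}(X_a)$. There is a similar chart $X_b$. Thus $X$ and $B$ are smooth over $\Z$ with integral fibers, and $f$ is generically \'etale on every fiber. The map $(a,b,a',b'):B\to T\times T$ is the blow-up of the diagonal. Its exceptional divisor $E$ is fixed pointwise by $\sigma$, and $z\mapsto z-\sigma^*z$ induces an isomorphism $f^*M\cong\cO_B(-E)$.

Let $Z\subset X$ be the zero scheme of the section $a$ of $M$. It is the intersection of $X_b$ with a coordinate hyperplane. In particular, $Z$ and $f^{-1}(Z)$ are smooth over $\Z$ with integral fibers. The function $a$ on $f^{-1}(Z)$ descends to a unit on $Z$.

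\begin{Defi}
We put $w=f_*\{a,b\}\in K_2(X)$. For any field $k$, we put
$$\kappa=[Z_k,\{a,\Nm b\}]\in H^1(X_k,\cK_3).$$
\end{Defi}

Let $\nu=\Nm\{a,b\}\in H^0(X_k,\cK_2)$. Norms commute with residues, so the restriction of $\nu$ to $Z_k$ is the norm of $\{a,b\}$ along $f^{-1}(Z_k)\to Z_k$. This is $\{a,\Nm b\}$ by the projection formula. Hence
\begin{equation}\label{eqn_kappa}
\kappa=\pm c_1(M)\cdot\nu,\qquad f^*\nu=\{a,b\}+\{a',b'\}.
\end{equation}

\begin{Prop}\label{prop_hilb}
\begin{enumerate}[(i)]
\item The image of $c_3(w)\in H^4(X_\Q,\Z(3))$ in $H^1(X_\Q,\cK_3)$ is $\pm\kappa$ up to torsion.
\item The group $H^1(X_{\F_2},\cK_3)$ has no $2$-torsion.
\item The class $\kappa\in H^1(X_{\F_2},\cK_3)$ is not divisible by $2$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i): the ideal of the diagonal in $B\times_XB$ is a line bundle on the graph of $\sigma$, isomorphic to $f^*M$. Indeed, over $X_a$ it is generated by $a\otimes1-1\otimes a$, whose annihilator is generated by $a\otimes1-1\otimes a'$. Thus there is an exact sequence
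$$0\to f^*M\otimes\sigma^*V\to f^*f_*V\to V\to0,$$
functorial in the vector bundle $V$ on $B$. By Quillen's additivity theorem,
$$f^*w=\{a,b\}+[f^*M]\cdot\{a',b'\}\in K_2(B).$$
The Chern character of a symbol of two units is concentrated in weight $2$. Since $c_3=\pm2\ch_3$, we get
$$f^*c_3(w)=\pm2\,c_1(f^*M)\cdot\{a',b'\}=\pm2\,[E,\{a,b\}]\in H^1(B_\Q,\cK_3)\otimes\Q.$$
Here we used that $a=a'$ and $b=b'$ on $E$. For the same reason, \eqref{eqn_kappa} gives $f^*\kappa=\pm2\,[E,\{a,b\}]$. We are done since $f_*f^*=2$.

(ii): from now on we work over $\F_2$. The terms of the Gersten complex have no $2$-torsion. By the long exact sequence for multiplication by $2$, it is therefore enough to show that every class $y\in K_3^M(\F_2(X))/2$ which is unramified on $X$ lifts to $H^0(X,\cK_3)$.

The class $f^*y$ is unramified on $B$, hence on $T\times T$. The unramified classes on a split torus form a free module over the mod $2$ Milnor ring of the base field, with basis the symbols in distinct coordinates. This follows from homotopy invariance and localization. As $K_i^M(\F_2)=0$ for $i>0$, the class $f^*y$ is a unique linear combination of
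$$\{a,b,a'\},\quad\{a',b',a\},\quad\{a,b,b'\},\quad\{a',b',b\}.$$
The involution $\sigma$ exchanges the first two and the last two of these, and it fixes $f^*y$. Therefore $f^*y=z+\sigma^*z=f^*\Nm z$ modulo $2$, where $z$ is a sum of symbols of units on $B$. As $f$ is generically \'etale, $y=\Nm z$ modulo $2$. The class $\Nm z\in H^0(X,\cK_3)$ is the required lift.

(iii): we use the map of sheaves $\dlog:\cK_j\to\Omega^j_X$. It is well-defined because the kernel of a residue map is generated by symbols of units, and a form which is regular in codimension one is regular. By \eqref{eqn_kappa}, $\kappa$ maps to
$$c_1(M)\wedge\theta\in H^1(X,\Omega^3_X),\qquad\theta=\dlog\nu.$$
Since this group is killed by $2$, it suffices to show that this class is non-zero.

The form $\theta$ is the analogue of the symplectic form of Fujiki and Beauville \cite{Beauville}. We check that it is non-degenerate in characteristic $2$, too. Its Pfaffian, that is, its divided square $\theta^{[2]}\in\Omega^4_X$, satisfies
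$$f^*\theta^{[2]}=\dlog a\wedge\dlog b\wedge\dlog a'\wedge\dlog b'.$$
Over $X_a$ we have $ds_1\wedge ds_2=(a-a')\,da\wedge da'$, and $db\wedge db'\equiv(a'-a)\,du\wedge dv$ modulo $da$ and $da'$. Since $f$ is generically \'etale, this gives
$$\theta^{[2]}=\frac{ds_1\wedge ds_2\wedge du\wedge dv}{\Nm a\cdot\Nm b},$$
which vanishes nowhere. The same holds over $X_b$. At every point, we can therefore write $\theta=e_1\wedge e_2+e_3\wedge e_4$ in a basis of the cotangent space. This shows that $-\wedge\theta:\Omega^1_X\to\Omega^3_X$ is an isomorphism.

It remains to see that $c_1(M)\in H^1(X,\Omega^1_X)$ is non-zero. The subschemes supported at $(1,1)\in T$ form a projective line in $X$. The restriction of $M$ to this line is $\cO(1)$, whose class generates $H^1(\mathbb P^1,\Omega^1)$.
\end{proof}

\subsection{A cyclotomic class}\label{sect_cyclotomic}

Let $m\geq4$ be a power of $2$. Let $\zeta$ be a primitive $m$-th root of unity, $L=\Q(\zeta)$ and $\pi=1-\zeta$. The ring $O_0=\Z[\zeta]_{(\pi)}$ is a discrete valuation ring with uniformizer $\pi$ and residue field $\F_2$. We write $\tau\in H^0(L,\Z/m(1))=\mu_m(L)$ for the class of $\zeta$. The next lemma is the construction of cyclotomic elements from Bott elements, as in \cite{Soule}.

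\begin{Lemm}\label{lemm_xi}
There is a class $\xi\in K_3(O_0)$ whose motivic Chern classes over $L$ satisfy $c_i(\xi)=0$ for $i\neq2$ and
$$c_2(\xi)\bmod m=\pm\tau\cdot(\pi)\in H^1(L,\Z/m(2)).$$
\end{Lemm}

\begin{proof}
The group $H^{2i-3}(L,\Z(i))$ is zero for $i=1$ and $i>3$. For $i=3$ it is $K_3^M(L)$, which vanishes since $L$ is a totally imaginary number field \cite{BassTate}. So the first condition is automatic. Moreover, $K_3(O_0)\to K_3(L)$ is onto, since $K_2(\F_2)=0$. Thus it is enough to construct $\xi$ over $L$.

Let $Y=S^1\cup_me^2$ be the Moore space, and let $\beta:Y\to\mathrm B L^\times\to\BGL(L)^+$ send the generator of $\pi_1(Y)$ to $\zeta$. Then $c_1(\beta)=\pm\tau$. The product $\beta\cdot\{\pi\}:Y\wedge S^1\to\BGL(L)^+$ restricts to $\{\zeta,1-\zeta\}=0$ on the bottom cell. Hence it is the composition of the collapse map $Y\wedge S^1\to S^3$ with some $\xi\in K_3(L)$. On cohomology, the collapse map induces reduction modulo $m$. The universal identity $c_2(VV')=-c_1(V)c_1(V')$ for virtual bundles of rank zero now gives the formula for $c_2(\xi)$.
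\end{proof}

\begin{Lemm}\label{lemm_tau}
Let $W$ be smooth over a field containing $L$. Then multiplication by $\tau$ is an injection $H^n(W,\Z/m(n-1))\to H^n(W,\Z/m(n))$.
\end{Lemm}

\begin{proof}
By the Beilinson--Lichtenbaum theorem at the prime $2$ \cite{SV,Voevodsky}, the map $H^i(W,\Z/m(j))\to H^i_{\text{\'et}}(W,\mu_m^{\otimes j})$ is injective for $i\leq j+1$. On \'etale cohomology, multiplication by $\tau$ is bijective.
\end{proof}

\subsection{Construction of the ring}\label{sect_ring}

By Jouanolou's lemma \cite{Jouanolou}, there is a torsor $\widetilde X\to X$ under a vector bundle such that $\widetilde X$ is affine, say $\widetilde X=\Spec P/I$ with $P=\Z[y_1,\dots,y_N]$. We keep the notation $w$, $Z$, $\kappa$ for the pullbacks to $\widetilde X$. By homotopy invariance, Proposition \ref{prop_hilb} holds for $\widetilde X$.

\begin{Lemm}\label{lemm_lift}
There are $g\in1+I$ and $w'\in K_2(P[1/g])$ such that $w'$ maps to $w\in K_2(P/I)$.
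\end{Lemm}

\begin{proof}
Let $P'=(1+I)^{-1}P$ and $I'=IP'$. The ideal $I'$ lies in the Jacobson radical, so the determinant identifies $K_1(P',I')$ with $1+I'$ \cite[III.2.4]{Weibel}. In particular, $K_1(P',I')\to K_1(P')$ is injective, so $K_2(P')\to K_2(P/I)$ is onto. We conclude since $K_2$ commutes with filtered colimits.
\end{proof}

We now fix $n\geq5$ and put $r=n-5$. We take $m$ to be the largest power of $2$ dividing $(n-1)!$, so that $m\geq8$. Let
$$O=O_0[t_0,\dots,t_r]_{(\pi)}.$$
This is a discrete valuation ring with uniformizer $\pi$ and residue field $k=\F_2(t_0,\dots,t_r)$. (The variable $t_0$ only serves to make $k$ infinite if $r=0$.) Choose an \emph{odd} integer $e\geq3$ with $e>\deg g$, and put
$$G=x_0^e\cdot g(x_1/x_0,\dots,x_N/x_0)\in\Z[x_0,\dots,x_N].$$
This polynomial is homogeneous of degree $e$ and divisible by $x_0$. It is non-zero modulo $2$, since $g=1$ on the non-empty scheme $\widetilde X_{\F_2}$.

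\begin{Defi}
We put $A=O[x_0,\dots,x_N]_{(\pi,x_0,\dots,x_N)}/(\pi-G)$.
\end{Defi}

The element $\pi-G$ does not lie in the square of the maximal ideal. Thus $A$ is a regular local ring with residue field $k$. As $G$ is not divisible by $\pi$, we have $\pi\neq0$ in $A$, so $A$ has characteristic zero. In $A[1/\pi]$, both $x_0$ and $g(x_1/x_0,\dots,x_N/x_0)$ are invertible. Hence $y_i\mapsto x_i/x_0$ defines a homomorphism
\begin{equation}\label{eqn_toA}
P[1/g]\to A[1/\pi].
\end{equation}

\begin{Lemm}\label{lemm_x}
There is a class $x\in K_n(A)$ whose image in $K_n(A[1/\pi])$ is $3\xi\cdot\{t_1,\dots,t_r\}\cdot w'$.
\end{Lemm}

\begin{proof}
Since $A$ is regular, Quillen's localization sequence reads
$$K_n(A)\to K_n(A[1/\pi])\to K'_{n-1}(A/\pi),$$
where $K'$ is the $K$-theory of coherent sheaves. This is a sequence of $K_*(A)$-modules, and the action on $K'_*(A/\pi)$ factors over $K_*(A/\pi)$. The map $K_3(O_0)\to K_3(A/\pi)$ factors over $K_3(\F_2)=\Z/3$. Therefore $3\xi$ acts as zero on $K'_*(A/\pi)$, and the given class has zero boundary.
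\end{proof}

\subsection{Proof of Theorem \ref{theo_regular}}\label{sect_proof}

We first treat $A^h$, which implies the statement for $A$. Suppose that $h_n(x)$ is divisible by $(n-1)!$ in $K_n^M(A^h)$.

\medskip
\emph{Step 1: a non-local $A^h$-algebra.} Let $D=O[\varpi]/(\varpi^e-\pi)$. This is an excellent discrete valuation ring with uniformizer $\varpi$ and residue field $k$. Let $F$ be its fraction field. Let $S=P/I\otimes_\Z D$ be the coordinate ring of $\widetilde X_D$, and let $S^h$ be its henselization along the ideal $(\varpi)$. Consider the $O$-algebra map
$$O[x_0,\dots,x_N]\to S^h,\qquad x_0\mapsto\varpi,\quad x_i\mapsto\varpi y_i\ \ (i\geq1).$$
It sends $G$ to $\varpi^eg=\pi$, since $g\in1+I$. A polynomial outside the ideal $(\pi,x_0,\dots,x_N)$ is sent to $O^\times+\varpi S^h$, which consists of units. We obtain a map $A\to S^h$ taking the maximal ideal into $\varpi S^h$, and hence a map $A^h\to S^h$.

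After inverting $\pi$, its composition with \eqref{eqn_toA} is the natural map $P[1/g]\to P/I\to S^h[1/\pi]$. So the image of $x$ in $K_n(S^h[1/\pi])$ is the pullback of
$$x'=3\xi\cdot\{t_1,\dots,t_r\}\cdot w\in K_n(\widetilde X_F).$$
The ring $S^h[1/\pi]$ is a filtered colimit of smooth $\Q$-algebras. By Lemma \ref{lemm_comparison} and our assumption, $c_n(x')$ becomes divisible by $m$ over this ring. Consequently, there is an \'etale map $W\to\widetilde X_D$ of finite type, inducing an isomorphism $W_k\cong\widetilde X_k$, such that
\begin{equation}\label{eqn_divisible}
c_n(x')\in m\cdot H^n(W_F,\Z(n)).
\end{equation}

\emph{Step 2: removing $\tau$.} By Lemma \ref{lemm_xi} and \eqref{eqn_product}, the only Chern class of $\xi\cdot\{t_1,\dots,t_r\}$ which can be non-zero is
$$c_{r+2}=\pm(r+1)!\cdot c_2(\xi)(t_1)\cdots(t_r).$$
We apply \eqref{eqn_product} once more, with $i=r+2$ and $j=3$, and get
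\begin{equation}\label{eqn_cn}
c_n(x')=\pm3\cdot\frac{(n-1)!}{2}\cdot c_2(\xi)(t_1)\cdots(t_r)\,c_3(w).
\end{equation}
The integer in front is an odd multiple of $m/2$. Put
$$\gamma=(\pi)(t_1)\cdots(t_r)\,c_3(w)\in H^n(W_F,\Z(n-1)).$$
By Lemma \ref{lemm_xi}, the reduction of \eqref{eqn_cn} modulo $m$ is $\tau\cdot(m/2)\gamma$. It vanishes by \eqref{eqn_divisible}. According to Lemma \ref{lemm_tau}, the reduction of $(m/2)\gamma$ vanishes as well. That is,
\begin{equation}\label{eqn_gamma}
(m/2)\,\gamma=m\,\gamma'\qquad\text{for some }\gamma'\in H^n(W_F,\Z(n-1)).
\end{equation}

\emph{Step 3: residues.} We define a homomorphism $\Res$ as the composition
\begin{align*}
H^n(W_F,\Z(n-1))&\stackrel{\eqref{eqn_edge}}{\longrightarrow}H^1(W_F,\cK_{r+4})\stackrel{\partial}{\longrightarrow}H^1(\widetilde X_k,\cK_{r+3})\\
&\stackrel{\{t_0\}}{\longrightarrow}H^1(\widetilde X_k,\cK_{r+4})\longrightarrow H^1(\widetilde X_{\F_2},\cK_3).
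\end{align*}
The last arrow consists of the $r+1$ boundary maps for the discrete valuation rings $\F_2(t_0,\dots,t_{i-1})[t_i]_{(t_i)}$, for $i=r,\dots,0$.

By Proposition \ref{prop_hilb}(i), the image of $\gamma$ in $H^1(W_F,\cK_{r+4})$ agrees up to torsion with the pullback of
$$\pm[Z_F,\{\pi,t_1,\dots,t_r,a,\Nm b\}].$$
The valuation of $\pi$ in $D$ is $e$. Repeated use of \eqref{eqn_residue} therefore gives
$$\Res(\gamma)=\pm e\kappa+\delta,$$
where $\delta$ is a torsion element. By Proposition \ref{prop_hilb}(ii), the target of $\Res$ has no $2$-torsion. Hence $\delta$ has odd order, and so it is divisible by $2$. For the same reason, we may cancel $m/2$ after applying $\Res$ to \eqref{eqn_gamma}, which gives $\Res(\gamma)=2\Res(\gamma')$. As $e$ is odd, it follows that $\kappa$ is divisible by $2$. This contradicts Proposition \ref{prop_hilb}(iii), and proves the theorem for $A^h$ and $A$.

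\medskip
\emph{Step 4: the completion.} Since $A$ is excellent, $\widehat A$ is a filtered colimit of smooth $A$-algebras \cite{Popescu}. Suppose $h_n(x)$ were divisible by $(n-1)!$ in $K_n^M(\widehat A)$. Then it would be so in $K_n^M(A'_{\mathfrak p})$ for one of these algebras $A'$, where $\mathfrak p$ is the kernel of $A'\to\widehat A\to k$. By smoothness, the map $A'\to k$ lifts to a map of $A$-algebras $A'\to A^h$, which extends to $A'_{\mathfrak p}$. So $h_n(x)$ would be divisible by $(n-1)!$ over $A^h$, which we have excluded. \qed

\begin{Rema}
The class $h_n(x)$ vanishes over the fraction field of $A$. Indeed, formula \eqref{eqn_cn} holds there with $w'$ in place of $w$, the group $H^4(-,\Z(3))$ of a field is zero, and $\varphi$ is an isomorphism for fields \cite{NS}. This is why Theorem \ref{theo_regular} is compatible with the theorem of Asok, Fasel and Williams. Mixed characteristic enters through the class $\xi$: up to an odd multiple it vanishes on the residue field, while its Chern class modulo $m$ is $\tau$ times a uniformizer.
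\end{Rema}

\begin{Rema}
At an odd prime $p$, the role of $c_3(w)$ would be played by the class $c_{p+1}(w)\in H^{2p}(-,\Z(p+1))$. Its degree exceeds its weight by $p-1>1$, so the argument of Lemma \ref{lemm_tau} does not apply. We do not know whether \eqref{eqn_conj} can fail for a regular local ring of odd residue characteristic.
\end{Rema}

\end{document}
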